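# A SHORT PROOF OF FRANÇOISE'S BOUND FOR THE COMPLEX LIMIT CYCLES OF LIÉNARD EQUATIONS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Take a Liénard equation whose damping is a polynomial of degree at most $d$ vanishing at the origin, and put $n=[d/2]$. The number of limit cycles that can be born at the origin has long been known ([3], [13]). J.-P. Françoise made this local count quantitative ([6], Theorems III.3 and III.4). He exhibited a disc, of explicit radius, which contains fewer than $2n$ complex limit cycles.

His proof obtains the Bautin ideal from a recurrence on the Taylor coefficients of the return mapping. It then estimates these coefficients by majorant series, divides them in the ideal, and inverts a triangular matrix to place the mapping in a Bernstein class. It ends with the zero estimate of [8] for such classes (see also [7], II.1). This scheme is surveyed in [1], and Bautin ideals of generalized Liénard equations are studied in [5]. We know of no earlier proof of the quantitative theorem by another route.

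The proof below needs none of these steps. By scaling, the return mapping is determined by one bounded holomorphic function of the parameters. By symmetry, this function vanishes when the damping is odd. Cauchy's inequalities then show that the displacement is close to a polynomial, and the triangle inequality counts its zeros. Apart from Cauchy's inequalities, we use only existence, uniqueness and holomorphic dependence for ordinary differential equations.

The whole proof consists of Lemma I.1, Proposition I.2, Lemma III.1 and Theorem III.2. It gives a larger disc than [6] for every $n$ and all values of the parameters. In the scale $\rho$ defined below, its radius is of order $n^{-7/2}$, whereas that of [6] decreases faster than exponentially. We also recover the Bautin ideal and the radius of convergence $\rho/2$ ([6], Theorems 1.3 and II.3). Neither is used to count the limit cycles.

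Several ideas are borrowed. The polar equation, the scaling and the number $\rho$ are in [6]. The symmetry argument for a center goes back to Poincaré, and the grouping of the displacement along generators of an ideal to Bautin ([2]). Yakovenko ([12]) replaced the computation of a Bautin ideal by geometric arguments in the quadratic case. Brudnyi ([4]) treated the return mapping as a bounded holomorphic function on a ball of complex parameters. Lemma III.1 is a form of the estimate behind Weierstrass division in weighted $\ell^1$ norms ([9]), and division with norm estimates was applied to Bautin's problem in [10]. Our contribution is the direct argument obtained by combining these ideas.

## I - DECOMPOSITION OF THE RETURN MAPPING AND THE BAUTIN IDEAL

Let $d\ge2$ and $n=[d/2]$. We study the system

$$\dot x=y,\qquad \dot y=-x+p(x)y,\qquad p(x)=\sum_{i=1}^d\lambda_ix^i. \tag{1.1}$$

Write $C=\cos\theta$ and $S=\sin\theta$. In the coordinates $x=rC$, $y=-rS$ we have $\dot r=rS^2p(rC)$ and $\dot\theta=1+SC\,p(rC)$, so that

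$$\frac{dr}{d\theta}=\frac{rS^2\,p(rC)}{1+SC\,p(rC)}. \tag{1.2}$$

Here $\theta$ is real, but $r$ and $\lambda=(\lambda_1,\dots,\lambda_d)$ may be complex. The *return mapping* $f$ sends $z=r(0)$ to $r(2\pi)$. A *complex limit cycle* is an isolated zero $z\ne0$ of the displacement $f(z)-z$. Replacing $\theta$ by $2\pi-\theta$ changes $\lambda$ into $-\lambda$, so all our results also hold for the inverse mapping.

Put $|\lambda|=\sum|\lambda_i|$ and $z\cdot\lambda=(z\lambda_1,z^2\lambda_2,\dots,z^d\lambda_d)$. Equation (1.2) has the scaling property

$$r \text{ is a solution for } z\cdot\lambda\quad\Longrightarrow\quad zr \text{ is a solution for }\lambda. \tag{1.3}$$

Leaving aside the linear center $\lambda=0$, define $\rho>0$ and the constants $c_{2j+1}$ as in [6]:

$$\sum_{i=1}^d|\lambda_i|\rho^i=1,\qquad c_{2j+1}=\int_0^{2\pi}C^{2j}S^2\,d\theta .$$

Then $\pi/4=c_3>c_5>\dots>0$, and $|z\cdot\lambda|\le|z|/\rho$ for $|z|\le\rho$. A function is called holomorphic on a closed set when it is holomorphic in a neighborhood of that set.

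We first fix the initial value and let the parameter vary. To distinguish it from $\lambda$, we call it $\mu$.

**Lemma I.1**

*For a parameter $\mu\in\mathbb C^d$ with $|\mu|\le 1/(40n)$, the solution of (1.2) with $r(0)=1$ exists on $[0,2\pi]$. The holomorphic function $\Phi(\mu)=r(2\pi)-1$ satisfies:*

*(a) $|\Phi(\mu)|\le 1/(4n)$;*

*(b) $\Phi(\mu)=0$ if $\mu_2=\mu_4=\dots=\mu_{2n}=0$;*

*(c) $\dfrac{\partial\Phi}{\partial\mu_{2j}}(0)=c_{2j+1}$.*

**Proof.**

(a) Note that $d+1\le4n$. As long as $|r-1|\le1/(4n)$, we therefore have $|r|^k<e$ for $1\le k\le d+1$. Thus $|p(rC)|$ and $|rp(rC)|$ are at most $e|\mu|$, and

$$|r'|\le\frac{e|\mu|S^2}{1-e/40}\le3|\mu|S^2 .$$

Integration gives $|r-1|\le3\pi|\mu|<1/(4n)$. The solution never reaches the boundary of the disc $|r-1|\le1/(4n)$, so it exists up to $2\pi$.

(b) If $p$ is odd, then $r(\pi-\theta)$ solves (1.2) on $[0,\pi]$ and agrees with $r(\theta)$ at $\pi/2$. By uniqueness, $r(\pi)=r(0)$. The same argument with $r(3\pi-\theta)$ on $[\pi,2\pi]$ gives $r(2\pi)=r(\pi)$.

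(c) At $\mu=0$ the right side of (1.2) vanishes identically and $r\equiv1$. Differentiating (1.2) there with respect to $\mu_{2j}$ gives $(\partial r/\partial\mu_{2j})'=C^{2j}S^2$. ∎

**Proposition I.2**

*On the disc $|z|\le R_0=\rho/(80n)$, the return mapping is holomorphic and*

$$f(z)-z=\sum_{j=1}^n\lambda_{2j}\,z^{2j+1}g_j(z), \tag{1.4}$$

*where the $g_j$ are holomorphic, $g_j(0)=c_{2j+1}$ and $|g_j|\le20$.*

**Proof.**

Let $|\mu|\le1/(80n)$. Apply Cauchy's inequality in the variable $\mu_{2j}$, on a circle of radius $1/(80n)$. By (a),

$$\Big|\frac{\partial\Phi}{\partial\mu_{2j}}(\mu)\Big|\le\frac{80n}{4n}=20 .$$

Split $\mu=\mu^{\rm odd}+\mu^{\rm even}$ according to the parity of the indices. By (b), $\Phi(\mu^{\rm odd})=0$, and hence

$$\Phi(\mu)=\sum_{j=1}^n\mu_{2j}G_j(\mu),\qquad G_j(\mu)=\int_0^1\frac{\partial\Phi}{\partial\mu_{2j}}(\mu^{\rm odd}+t\mu^{\rm even})\,dt .$$

We have $|G_j|\le20$, and $G_j(0)=c_{2j+1}$ by (c). If $|z|\le R_0$, then $|z\cdot\lambda|\le1/(80n)$, and (1.3) gives

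$$f(z)-z=z\,\Phi(z\cdot\lambda).$$

Take $g_j(z)=G_j(z\cdot\lambda)$. ∎

The Bautin ideal can be read off from (1.4). Write $f(z)=z+\sum_{k\ge2}f_k(\lambda)z^k$.

**Corollary I.3** ([6], Theorem 1.3)

*The $f_k$ generate the ideal $(\lambda_2,\lambda_4,\dots,\lambda_{2n})$ of $\mathbb R[\lambda]$. The Bautin index, that is, the least $k$ for which $f_2,\dots,f_k$ generate this ideal, is $2n+1$.*

**Proof.**

The Taylor coefficients in $z$ of $G_j(z\cdot\lambda)$ are real polynomials in $\lambda$. By (1.4), $f_k$ lies in the ideal generated by the $\lambda_{2j}$ with $2j+1\le k$. Moreover, for $j\le n$, we have $f_{2j+1}\equiv c_{2j+1}\lambda_{2j}$ modulo $(\lambda_2,\lambda_4,\dots,\lambda_{2j-2})$. Hence $(f_2,\dots,f_k)$ is exactly the ideal generated by the $\lambda_{2j}$ with $2j+1\le k$. ∎

## II - A disc of convergence for the return mapping

The disc of Proposition I.2 is all that Section III requires. For completeness, we show directly that $f$ extends to the larger disc stated in [6].

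**Theorem II.1** ([6], Theorem II.3)

*The return mapping is holomorphic on $|z|\le\rho/2$.*

**Proof.**

By (1.3) we may assume $\rho=1$, that is, $|\lambda|=1$. Put $a=|\lambda_1|$ and let $0<|r(0)|\le1/2$. By uniqueness, $r$ does not vanish. While $|r|\le1$, the value $p=p(rC)$ satisfies

$$|p|\le|rC|,\qquad |p-\lambda_1rC|\le(1-a)|rC|^2 .$$

Set $w=1/r+\lambda_1S^3/3$. Since $|SC|\le1/2$, we get

$$|w'|=S^2\left|\frac{\lambda_1rC-p+\lambda_1rSC^2p}{r(1+SCp)}\right|\le\frac{(1-a/2)\,S^2C^2}{1/|r|-1/2}. \tag{2.1}$$

The function $u=|w|-a/3-1/2$ satisfies $u\le1/|r|-1/2$ and $u(0)\ge3/2-a/3>1/2$. As long as $u\ge1/2$, we have $|r|\le1$, and (2.1) gives $|(u^2)'|\le(2-a)S^2C^2$. Therefore

$$u^2\ge\Big(\frac32-\frac a3\Big)^2-(2-a)\frac\pi4>\Big(\frac94-a\Big)-(2-a)=\frac14 .$$

So $u$ never falls to $1/2$. The solution stays in the unit disc, where the denominator of (1.2) has modulus at least $1/2$, and it exists up to $2\pi$. ∎

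## III - Counting the complex limit cycles in an explicit disc

For $h=\sum h_kz^k$ holomorphic on $|z|\le R$, put $\|h\|=\sum|h_k|R^k$. This norm satisfies $\|gh\|\le\|g\|\,\|h\|$ and $\|z^kh\|=R^k\|h\|$.

**Lemma III.1**

*Let $F$ be holomorphic on $|z|\le R$. Suppose that $\|F-P\|<\|P\|$ for some polynomial $P$ of degree less than $m$. Then $F$ has fewer than $m$ zeros, counted with multiplicity, in $|z|\le(2^{1/m}-1)R$.*

**Proof.**

Otherwise $F=Qh$, where $h$ is holomorphic on $|z|\le R$ and $Q=\prod_{i=1}^m(z-z_i)$ with $R+|z_i|\le2^{1/m}R$. Expanding the product gives

$$\|Q-z^m\|\le\prod_{i=1}^m(R+|z_i|)-R^m\le R^m,$$

so that $\|F-z^mh\|\le\|z^mh\|$. Now $P$ and $z^mh$ have no monomial in common. Hence

$$\|P\|+\|z^mh\|=\|P-z^mh\|\le\|P-F\|+\|F-z^mh\|<\|P\|+\|z^mh\|,$$

which is absurd. ∎

**Theorem III.2**

*System (1.1) has at most $2n-2$ complex limit cycles, counted with multiplicity, in the disc*

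$$|z|\le R'=\frac{c_{2n+1}\,\rho}{5040\,n^2}. \tag{3.1}$$

**Proof.**

If all the $\lambda_{2j}$ vanish, then $f$ is the identity by (1.4), and there is no limit cycle. Otherwise put

$$F=\frac{f(z)-z}{z^3}=\sum_{j=1}^n\lambda_{2j}z^{2j-2}g_j,\qquad P=\sum_{j=1}^n\lambda_{2j}z^{2j-2}c_{2j+1}.$$

Let $c=c_{2n+1}<1$, and take the norm at the radius $R=cR_0/21$. Since $|g_j|\le20$ on $|z|\le R_0$, Cauchy's inequalities give

$$\|g_j-c_{2j+1}\|\le20\sum_{k\ge1}\Big(\frac c{21}\Big)^k=\frac{20c}{21-c}<c\le c_{2j+1}. \tag{3.2}$$

Multiplying by $|\lambda_{2j}|R^{2j-2}$ and summing, we obtain $\|F-P\|<\|P\|$. Apply Lemma III.1 with $m=2n-1$. Since $2^{1/m}-1>(\log2)/(2n)>1/(3n)$, the function $F$ has at most $2n-2$ zeros in $|z|\le R/(3n)=R'$. ∎

It remains to compare (3.1) with the radii of [6].

**Corollary III.3** ([6], Theorems III.3 and III.4)

*There are fewer than $2n$ complex limit cycles in each of the discs centered at the origin with radii*

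$$\frac{c_{2n+1}^{\,n}}{2^{10n-1}\,n\,\pi^2\,(1+|\lambda|)^{4n+1}}\qquad\text{and}\qquad\frac{\rho\,c_{2n+1}^{\,n}}{2^{14n}\,n\,\pi^2}.$$

*This remains true if the origin is counted as one more cycle.*

**Proof.**

For $t=1/(1+|\lambda|)$ we have $\sum|\lambda_i|t^i\le|\lambda|t<1$, so $\rho>1/(1+|\lambda|)$. Also $c_{2n+1}^{\,n}\le c_{2n+1}$, and

$$2^{14n}\pi^2\ge2^{10n-1}\pi^2\ge512\,\pi^2n>5040\,n .$$

Both radii are therefore smaller than $R'$. ∎

Wallis' formula gives $c_{2n+1}=\frac{\pi}{n+1}\binom{2n}{n}4^{-n}\sim\sqrt\pi\,n^{-3/2}$. Thus $R'/\rho$ is of order $n^{-7/2}$.

**Remarks**

1. *Real cycles.* Let $\lambda$ be real. A limit cycle contained in $x^2+y^2\le R'^2$ crosses the $x$-axis at two points, and both are fixed by $f$. There are therefore at most $n-1$ such cycles (compare [6], Theorem 1.4).

2. *Sharpness.* The first-order examples of [11] attain the bound. Indeed, replace $\lambda$ by $\varepsilon\lambda$ and let $\varepsilon\to0$. Then $\rho\to\infty$ and $g_j\to c_{2j+1}$ locally uniformly. So $F/\varepsilon$ tends to $\sum c_{2j+1}\lambda_{2j}z^{2j-2}$, which can be chosen with $2n-2$ simple nonzero real roots.

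3. *Perturbation into a focus.* Allow a constant term $\lambda_0$ in $p$, keeping the same $\rho$. Lemma I.1 and the construction of the $G_j$ hold unchanged with an extra even index $0$ and $c_1=\pi$. For $|\lambda_0|\le1/(160n)$ and $|z|\le R_0/2$, formula (1.4) then holds with $j$ running from $0$ and $g_j(z)=G_j(\lambda_0,z\cdot\lambda)$. The $G_j$ are uniformly continuous, so the strict inequalities $\|g_j-c_{2j+1}\|<c_{2j+1}$ of (3.2) persist when $|\lambda_0|$ is below a constant depending only on $d$. Lemma III.1, applied to $(f(z)-z)/z$ with $m=2n+1$, gives at most $2n$ complex limit cycles in $|z|\le R'/2$, and so at most $n$ real ones in the disc of that radius.
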